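\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\CML}{\mathcal C(\Lambda)}
\newcommand{\sCML}{\underline{\mathcal C}(\Lambda)}
\newcommand{\LL}{\Lambda}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\sHom}{\underline{\mathrm{Hom}}_\Lambda}
\newcommand{\sEnd}{\underline{\mathrm{End}}_\Lambda}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\KGdim}{KGdim}
\DeclareMathOperator{\fmod}{mod}
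\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gldim}{gl.dim}

\title[Cyclic functors and Krull--Gabriel dimension]{Cyclic functors and Krull--Gabriel dimension of Cohen--Macaulay representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13C14; Secondary 16G60.}

\begin{document}

\begin{abstract}
Let $\LL$ be an order over a complete Cohen--Macaulay local ring, and let $\sCML$ be the stable category of its maximal Cohen--Macaulay modules.
Hiramatsu and Yoshino proved that $\fmod\sCML$ has Krull--Gabriel dimension greater than $1$ when $\LL$ is an isolated singularity of uncountable Cohen--Macaulay representation type.
We give a short proof by counting cyclic subfunctors.
It uses no Auslander--Reiten theory and needs no assumption on the singular locus.
We also remove the Gorenstein hypothesis from their theorem that Krull--Gabriel dimension at most $1$ implies an isolated singularity.
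\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

The Krull--Gabriel dimension, which originates in work of Gabriel \cite{Ga62} and Geigle \cite{G85}, records how often one has to factor out the objects of finite length in order to exhaust an abelian category.
For the finitely presented functors on the module category of an artin algebra, the value $0$ characterizes finite representation type \cite{A74}, and the value $1$ never occurs, by Herzog \cite{He97} and Krause \cite{Kr98}.

Let $R$ be a complete Cohen--Macaulay local ring and $\LL$ an $R$-order.
Write $\CML$ for the category of maximal Cohen--Macaulay (MCM) $\LL$-modules and $\sCML$ for its stable category.
The Krull--Gabriel dimension of the functor category $\fmod\sCML$ was studied for commutative rings by Hiramatsu \cite{H24}.
For orders, Hiramatsu and Yoshino recently obtained the following result.
Here \emph{uncountable CM representation type} means that $\CML$ has uncountably many isomorphism classes of indecomposable objects.

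\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{HY}}]\label{Intro1}
\leavevmode
\begin{enumerate}[\rm(1)]
\item A Gorenstein order $\LL$ with $\KGdim\fmod\sCML\le 1$ is an isolated singularity.
\item An isolated singularity $\LL$ of uncountable CM representation type satisfies $\KGdim\fmod\sCML>1$.
\end{enumerate}
\end{theorem}

Our main aim is a simpler proof of (2).
One of its lemmas also leads to a short proof of (1).
Both proofs work for all orders.

\begin{theorem}[Theorem \ref{B2}]\label{Intro2}
Every $R$-order $\LL$ with $\KGdim\fmod\sCML\le 1$ is an isolated singularity.
\end{theorem}

\begin{theorem}[Theorem \ref{C1}]\label{Intro3}
Every $R$-order $\LL$ of uncountable CM representation type satisfies $\KGdim\fmod\sCML>1$.
\end{theorem}

The proof of (2) in \cite{HY} starts from the existence of Auslander--Reiten sequences, which it uses to describe the simple subfunctors and quotients of a functor.
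It then studies the limits of the radical and socle series, shows that the intersection of the radical series of a suitable functor is exhausted by its own socle series, and transports supports along isomorphisms in a quotient category.

We replace these steps by a count.
For each indecomposable $M$ in the support of a functor $F$, choose a subfunctor $G_M$ generated by one nonzero element of $F(M)$.
Since $G_M$ determines $M$, a comparison of lengths shows that only finitely many $G_M$ have any given finite colength.
An easy induction gives the same for any given finite length.
So if the support is uncountable, some $G_M$ cuts $F$ into two pieces of infinite length.
One piece again has uncountable support, whereas in Krull--Gabriel dimension at most $1$ such cutting cannot go on forever.

We retain three ideas from \cite{HY}: the use of supports, starting from a functor that detects all nonprojective modules; the alternative that a cyclic subfunctor has finite length or finite colength; and the passage to the quotient by the socle, which survives in Lemma \ref{C2}.
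The count by colength in Proposition \ref{C3} is what makes the radical series and Auslander--Reiten sequences unnecessary.
Beyond basic module theory and homological algebra, the proofs of Theorems \ref{Intro2} and \ref{Intro3} quote only the existence of MCM approximations \cite{AB89}.
Like \cite{HY}, we leave open whether the value $1$ can occur.

Section \ref{A} fixes notation and proves two lemmas on functors.
Theorem \ref{Intro2} is proved in Section \ref{B} and Theorem \ref{Intro3} in Section \ref{C}.
The last section does not depend on Section \ref{B}.

\section{Preliminaries}\label{A}

Throughout, $(R,\m)$ is a complete Cohen--Macaulay local ring with canonical module $\omega_R$, and $\LL$ is an $R$-order, that is, a module-finite $R$-algebra which is MCM over $R$.
The category $\CML$ consists of the finitely generated $\LL$-modules which are MCM over $R$.
Its indecomposable objects have local endomorphism rings, because $R$ is complete.
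The morphism sets $\sHom(M,N)$ of $\sCML$ are obtained by factoring out the maps that pass through a projective module.

Let $\Mod\CML$ be the category of contravariant additive functors from $\CML$ to abelian groups.
We put $\cA=\fmod\sCML$, the category of finitely presented contravariant functors on $\sCML$, and regard it as a full subcategory of $\Mod\CML$.
These categories are $R$-linear.

\begin{remark}\label{A1}
We recall two standard facts (cf.\ \cite[Chapter 4]{Y}).
\begin{enumerate}[\rm(1)]
\item The category $\cA$ is abelian, with kernels and cokernels computed objectwise.
\item For each $F\in\cA$ there is an exact sequence $0\to L\to E\to N\to 0$ in $\CML$ which induces a projective resolution
\begin{equation}\label{res}
0\to\Hom_\LL(-,L)\to\Hom_\LL(-,E)\to\Hom_\LL(-,N)\to F\to 0
\end{equation}
in $\Mod\CML$.
In particular, the values of $F$ are finitely generated $R$-modules, and the connecting map embeds $F$ into $\Ext^1_\LL(-,L)$.
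\end{enumerate}
Indeed, after adding a projective summand to its source, any morphism of $\sCML$ is represented by a surjection $g\colon E\to N$.
Its kernel $L$ is MCM, and every map to $N$ that passes through a projective module lifts along $g$.
Hence $L\to E$ is a weak kernel of $g$ in $\sCML$, which gives (1).
Moreover, $\Hom_\LL(-,g)$ and $\sHom(-,g)$ have the same cokernel, which gives (2).
\end{remark}

The words ``subobject'', ``simple'' and ``length'' refer to $\cA$ unless stated otherwise, and $\ell(F)$ denotes the length of $F$.

\begin{definition}[{\cite{G85}}]\label{A2}
Put $\cA_{-1}=0$, and for $n\ge0$ let $\cA_n$ be the Serre subcategory of objects whose image in $\cA/\cA_{n-1}$ has finite length.
Then $\KGdim\cA$ is the least $n$ with $\cA_n=\cA$, and is $\infty$ if there is no such $n$.
\end{definition}

Write $\lambda(F)$ for the length of $F$ in $\cA/\cA_0$.
Since the quotient functor is exact with kernel $\cA_0$, the function $\lambda$ is additive on short exact sequences, and $\lambda(F)=0$ if and only if $\ell(F)<\infty$.
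The inequality $\KGdim\cA\le1$ says that $\lambda$ takes only finite values.

The \emph{support} $\Supp F$ is the set of isomorphism classes of indecomposable $M\in\CML$ with $F(M)\ne0$.
For a subobject $G\subseteq F$ we have
\begin{equation}\label{supp}
\Supp F=\Supp G\cup\Supp(F/G).
\end{equation}
For $a\in F(M)$, let $\langle a\rangle\in\cA$ be the image of the morphism $\sHom(-,M)\to F$ corresponding to $a$ under Yoneda's lemma.
Its value at $M'$ is $\{F(f)(a)\mid f\colon M'\to M\}$, so it is the smallest subfunctor of $F$ containing $a$.

\begin{lemma}\label{A3}
Let $F\in\cA$.
\begin{enumerate}[\rm(1)]
\item Let $M,M'\in\CML$ be indecomposable.
If nonzero elements $a\in F(M)$ and $a'\in F(M')$ satisfy $\langle a\rangle=\langle a'\rangle$, then $M\cong M'$.
\item If $\ell(F)<\infty$, then $\Supp F$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $a'=F(f)(a)$ and $a=F(g)(a')$ with $f\colon M'\to M$ and $g\colon M\to M'$.
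Then $F(1-fg)(a)=0$, so $1-fg$ is not a unit of the local ring $\End_\LL(M)$.
Hence $fg$ is a unit, and $M$ is a direct summand of $M'$.

(2) A simple object is generated by any of its nonzero elements, so its support is a single point by (1).
Now use \eqref{supp}.
\end{proof}

The next lemma is well known; it goes back to Auslander \cite{A66}.

\begin{lemma}\label{A4}
Let $L_0\in\CML$ and $I=\Ext^1_\LL(-,L_0)\in\Mod\CML$.
For $F\in\cA$, the $R$-module $\Hom(F,I)$ is finitely generated.
For every subobject $G\subseteq F$, the restriction map $\Hom(F,I)\to\Hom(G,I)$ is surjective.
\end{lemma}

\begin{proof}
By \eqref{res} and Yoneda's lemma, $\Hom(F,I)$ is a submodule of $I(N)$, hence finitely generated.
Also, $\Ext^1_{\Mod\CML}(F,I)$ is the homology of
\[
\Ext^1_\LL(N,L_0)\to\Ext^1_\LL(E,L_0)\to\Ext^1_\LL(L,L_0),
\]
which is zero.
This vanishing, applied to $F/G$ in place of $F$, gives the surjectivity.
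\end{proof}

Finally, we recall MCM approximations.
Put $\omega_\LL=\Hom_R(\LL,\omega_R)$.
By Auslander and Buchweitz \cite[Theorem 1.1]{AB89}, every finitely generated $\LL$-module $W$ fits into an exact sequence
\begin{equation}\label{approx}
0\to Y\to X\to W\to0,
\end{equation}
where $X\in\CML$ and $Y$ has a finite resolution by modules in $\add\omega_\LL$.
For $M\in\CML$ and $i>0$ we have $\Ext^i_\LL(M,\omega_\LL)\cong\Ext^i_R(M,\omega_R)=0$, and therefore $\Ext^1_\LL(M,Y)=0$.
Thus every map $M\to W$ lifts to $X$.
The same reasoning applies to the localizations of \eqref{approx} at primes of $R$.

\section{Isolated singularity}\label{B}

The order $\LL$ is an \emph{isolated singularity} if $\gldim\LL_\p=\dim R_\p$ for all primes $\p\ne\m$ in the support of $\LL$.
In this section we obtain this property by looking at multiplication by the powers of an element of $\m$.
The device is familiar from the proofs that finite CM representation type implies an isolated singularity \cite{A86,HL02}, and the following lemma is a functorial form of Auslander's argument.

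\begin{lemma}\label{B1}
Let $M\in\CML$ be indecomposable, and suppose that $P=\sHom(-,M)$ has a simple quotient in $\cA$.
Then each $x\in\m$ acts nilpotently on $P$.
\end{lemma}

\begin{proof}
By Remark \ref{A1}(2), the simple quotient embeds into some $I=\Ext^1_\LL(-,L)$.
So there is a nonzero morphism $\pi\colon P\to I$ whose kernel is a maximal subobject of $P$.
The value at $M$ of a proper subobject of $P$ consists of nonunits of the local ring $\sEnd(M)$.
Hence the sum of two proper subobjects is proper, and $\Ker\pi$ contains every proper subobject of $P$.

Suppose that $x^jP\ne0$ for all $j$.
Then the kernel of $x^j\colon P\to P$ is proper, so $\pi$ factors through the epimorphism $P\to x^jP$.
By Lemma \ref{A4}, the resulting morphism $x^jP\to I$ extends to some $\varphi_j\colon P\to I$, and $\pi=x^j\varphi_j$.
Thus $\pi\in\bigcap_j x^j\Hom(P,I)$.
This intersection is zero by Krull's intersection theorem, a contradiction.
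\end{proof}

\begin{theorem}\label{B2}
If $\KGdim\cA\le1$, then $\LL$ is an isolated singularity.
\end{theorem}

\begin{proof}
Fix a prime $\p\neq\m$ in the support of $\LL$ and an element $x\in\m\setminus\p$.
Let $M\in\CML$ be indecomposable and put $P=\sHom(-,M)$.
The nonnegative integers $\lambda(x^jP)$ are nonincreasing, so $x^jP/x^{j+1}P$ has finite length for some $j$.
If this object is zero, then $x^jP=0$ by Nakayama's lemma.
Otherwise, being a quotient of $P$, it provides a simple quotient of $P$, and Lemma \ref{B1} applies.
In both cases some $x^n1_M$ factors through a projective module.
Since $x$ is a unit of $R_\p$, the $\LL_\p$-module $M_\p$ is projective.

It remains to translate this into global dimension.
A finitely generated $\LL_\p$-module which is MCM over $R_\p$ has the form $W_\p$ for a finitely generated $\LL$-module $W$.
The localization of \eqref{approx} then splits, so $W_\p$ is a direct summand of $X_\p$ and is projective.
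Applying this to syzygies gives $\gldim\LL_\p\le\dim R_\p$.
Equality follows from the depth lemma, since simple $\LL_\p$-modules have depth $0$ and nonzero projective ones have depth $\dim R_\p$.
\end{proof}

\section{Krull--Gabriel dimension}\label{C}

We now turn to the main theorem.
The order $\LL$ is arbitrary.

\begin{theorem}\label{C1}
If $\LL$ is of uncountable CM representation type, then $\KGdim\cA>1$.
\end{theorem}

We begin with the subobjects of bounded length.

\begin{lemma}\label{C2}
For each $F\in\cA$ and $n\ge0$, the supports of all subobjects of $F$ of length at most $n$ lie in one finite set.
\end{lemma}

\begin{proof}
Embed $F$ into $I=\Ext^1_\LL(-,L)$.
If $S_1\oplus\dots\oplus S_r\subseteq F$ with each $S_i$ simple, then $\Hom(F,I)$ maps onto $\bigoplus_i\Hom(S_i,I)$ by Lemma \ref{A4}, and each of these $r$ summands is nonzero.
As $R$ is local, $r$ is at most the number of generators of $\Hom(F,I)$.
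Let $U\subseteq F$ be such a direct sum with $r$ maximal.
Then $U$ has finite support and contains every simple subobject of $F$.

We use induction on $n$, for all $F$ at once; the case $n=0$ is trivial.
If $0\ne G\subseteq F$ has length at most $n$, then $G\cap U\ne0$, so the subobject $(G+U)/U$ of $F/U$ has length at most $n-1$.
Since
\[
\Supp G\subseteq\Supp U\cup\Supp\bigl((G+U)/U\bigr),
\]
the induction hypothesis for $F/U$ finishes the proof.
\end{proof}

The following proposition is the key step.

\begin{proposition}\label{C3}
If $F\in\cA$ has uncountable support, then it has a subobject $G$ such that both $G$ and $F/G$ have infinite length.
\end{proposition}

\begin{proof}
For each $M\in\Supp F$ choose a nonzero $a_M\in F(M)$ and put $G_M=\langle a_M\rangle$.
It suffices to show that the sets
\[
\Sigma_n=\{M\mid \ell(G_M)=n\},\qquad
\Sigma'_n=\{M\mid \ell(F/G_M)=n\}
\]
are finite for every integer $n\ge0$, because then some $M\in\Supp F$ lies in none of them.
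The set $\Sigma_n$ is finite by Lemma \ref{C2}, as $M\in\Supp G_M$.

If $\Sigma'_n$ is nonempty, fix $M\in\Sigma'_n$, and consider any $M'\in\Sigma'_n$ outside $\Supp(F/G_M)$.
Then $a_{M'}\in F(M')=G_M(M')$, so $G_{M'}\subseteq G_M$.
These two subobjects have the same finite colength, so they are equal, and $M'\cong M$ by Lemma \ref{A3}(1).
Therefore
\[
\Sigma'_n\subseteq\{M\}\cup\Supp(F/G_M),
\]
and the right-hand side is finite by Lemma \ref{A3}(2).
\end{proof}

A functor with large support is supplied by the next lemma, due to Hiramatsu \cite[Lemma 2.1]{H17} and Enomoto \cite[Proposition 4.7]{E19}.
We include its proof.

\begin{lemma}\label{C4}
For some $X\in\CML$, the support of $\sHom(-,X)$ contains every nonprojective indecomposable object of $\CML$.
\end{lemma}

\begin{proof}
Take $X$ as in \eqref{approx} for $W=\LL/\rad\LL$.
Let $M\in\CML$ be indecomposable with $\sHom(M,X)=0$, and choose a surjection $f\colon M\to S$ onto a simple module.
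Since $S$ is a direct summand of $W$, the map $f$ factors through $X$, hence through a projective module, and hence through the projective cover $Q\to S$.
The resulting map $M\to Q$ is surjective, because $Q\to S$ is an essential epimorphism.
So it splits, and $M\cong Q$ is projective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C1}]
There are only finitely many indecomposable projective $\LL$-modules up to isomorphism, so Lemma \ref{C4} gives an object of $\cA$ with uncountable support.
Suppose that $\KGdim\cA\le1$.
Among the objects with uncountable support, choose $F$ for which the integer $\lambda(F)$ is least, and take $G\subseteq F$ as in Proposition \ref{C3}.
Then $\lambda(G)$ and $\lambda(F/G)$ are positive with sum $\lambda(F)$, so both are smaller than $\lambda(F)$.
By \eqref{supp}, one of $G$ and $F/G$ has uncountable support.
This contradicts the choice of $F$.
\end{proof}

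The application to finite dimensional algebras in \cite{HY} follows as it does there.
It uses the second Brauer--Thrall theorem \cite{Ba85,Bo85} in the following form: a representation-infinite algebra over an uncountable algebraically closed field has uncountably many isomorphism classes of finite dimensional indecomposable modules.

\begin{corollary}[{\cite[Corollary 1.4]{HY}}]\label{C5}
If $A$ is a finite dimensional algebra over an uncountable algebraically closed field $k$, then $\KGdim\fmod(\underline{\mathrm{mod}}\,A)\ne1$.
\end{corollary}

\begin{proof}
Take $R=k$ and $\LL=A$.
If $A$ is representation-infinite, Theorem \ref{C1} applies.
Otherwise let $M$ be the direct sum of the indecomposable modules.
Then $\ell(F)\le\dim_kF(M)<\infty$ for all $F\in\cA$, so $\cA=\cA_0$.
\end{proof}

\end{document}
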